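\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fz}{\mathfrak z}
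\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sig}{sig}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\myem}[1]{\textbf{\textit{#1}}}
\renewcommand{\labelenumi}{\textup{\alph{enumi})}}

\begin{document}

\title{Semisimple subalgebras of real graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietrich, Faccin, and de Graaf (2015) showed that real Weyl groups control the conjugacy of regular semisimple subalgebras of a real graded semisimple Lie algebra, and used this to list these subalgebras. We remove the regularity hypothesis. To every graded semisimple subalgebra we attach a regular subalgebra, its hull, which is unique up to conjugacy. Inside the hull, an embedding is determined by its restriction to a maximally compact Cartan subalgebra, hence by an orbit of a real Weyl group. The only corrections are signs of determinants in three classical families, and five explicit cases in types $E_6$, $E_7$, and $E_8$, which we settle separately. One of these, a subalgebra $\SL_2(\C)$ of the split form of $E_8$, has no counterpart over the complex numbers. We obtain an algorithm, based on linear algebra and Weyl groups, which lists all semisimple subalgebras of a real semisimple Lie algebra up to conjugacy.
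\end{abstract}

\maketitle

\section{Introduction}

\noindent An embedding of one complex semisimple Lie algebra into another is, with few exceptions, determined up to conjugacy by its restriction to a Cartan subalgebra, and thus by a Weyl group orbit. This goes back to Malcev \cite{malcev} and Dynkin \cite{dyn}; the exceptions in the exceptional types were determined by Minchenko \cite{min}, and de Graaf \cite{graaf} gave an algorithmic treatment. Much less is known over the real numbers. Karpelevich \cite{karp} studied simple subalgebras of the classical real algebras, and real forms of maximal subalgebras are tabulated in \cite{kom,gm}. (We understand that Minchenko's Moscow thesis also considers real forms of embeddings; we have not seen it.) Faccin and de Graaf \cite{fg} judged a classification up to conjugacy to be out of reach, and used Gr\"obner bases to find the real forms which contain a given subalgebra. More recently, Galois cohomology has become computable \cite{bg}, and has been used to classify subalgebras in small rank \cite{dog}. That method treats one complex subalgebra at a time, and its input includes the component group of the normaliser.

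For regular subalgebras there is a general theorem, due to Dietrich, Faccin, and de Graaf \cite{dfg}. They work in a real semisimple Lie algebra $\g=\bigoplus_{i\in\Z_m}\g_i$, where $\Z_\infty=\Z$, with a group $G_0$ whose Lie algebra is $\g_0$. A $\Z$-graded subalgebra $\fs=\bigoplus_k\fs_k$, with $\fs_k\subseteq\g_{k\bmod m}$, is \myem{regular} if some Cartan subalgebra of $\g_0$ normalises it. They prove that two suitably placed regular semisimple subalgebras are $G_0$-conjugate exactly when a real Weyl group maps the weights of one to the weights of the other, and they deduce an algorithm for listing the conjugacy classes \cite[Props.~24 and 27]{dfg}. The aim of this paper is to extend both the criterion and the algorithm to all semisimple subalgebras.

\subsection{Main results and structure of the paper}
A homomorphism $\varphi\colon\fs\to\fb$ of semisimple Lie algebras is \myem{integral} if the weights of $\fs^c$ on $\fb^c$ lie in the root lattice of $\fs^c$. It is \myem{distinguished} if, in addition, $\varphi(\fs)$ has zero centraliser in $\fb$. A subalgebra has these properties if its inclusion does. If $\fb$ is real simple, then the \myem{complex span} of $\varphi(\fs)$ is taken in $\fb$ if $\fb$ has a complex structure, and in $\fb^c$ otherwise. We denote by $\fx_2\cong\SL_2(\C)$ and $\fx_3\cong\SL_3(\C)$ the subalgebras of $\so_8(\C)$ which act on $\C^8$ with irreducible summands of dimensions $5,3$, and by the adjoint representation, respectively.

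\begin{theorem}\label{main}
Let $\fs$ be a real $\Z$-graded semisimple Lie algebra with maximally compact Cartan subalgebra $\ft$, and let $\g$ be a real $\Z_m$-graded semisimple Lie algebra.
\begin{enumerate}
\item Every graded embedding $\varphi\colon\fs\to\g$ is a distinguished embedding into a regular $\Z$-graded semisimple subalgebra, its hull (Definition~\ref{defhull}). Graded embeddings $\varphi,\varphi'$ with hulls $\fr,\fr'$ are $G_0$-conjugate if and only if there is $g\in G_0$ with $g(\fr)=\fr'$ such that, for each simple ideal $\fb$ of $\fr'$, the projections of $g\varphi$ and $\varphi'$ to $\fb$ are $\Int(\fb)$-conjugate. It suffices to test one $g$ in each of the finitely many components of $\{g\in G_0\mid g(\fr)=\fr'\}$.
\item Let $\fb$ be a real simple Lie algebra. Distinguished homomorphisms $\varphi,\varphi'\colon\fs\to\fb$ are $\Int(\fb)$-conjugate if and only if $\varphi|_\ft$ and $\varphi'|_\ft$ are, except possibly in the following cases.
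\begin{itemize}
\item[\rm(C)] The algebra $\fb$ is $\SL_{2n}(\R)$, $\so_{2n}(\C)$, or $\so(p,q)$. Here the only further condition concerns one or two signs of determinants (Proposition~\ref{classical}).
\item[\rm(E1)] The complex span of $\varphi(\fs)$ is a maximal subalgebra of type $A_2$ or $G_2$ in $E_6$, or of type $A_2$ in $E_7$. Here $\varphi|_\ft=\varphi'|_\ft$ implies $\varphi'=\alpha\varphi$ for a unique automorphism $\alpha$ of $\fb$ (complex linear if $\fb$ is complex), and the further condition is $\alpha\in\Int(\fb)$.
\item[\rm(E2)] The complex span is $\fx_i\oplus\fx_i\leq\so_8(\C)\oplus\so_8(\C)$ in $E_8$, with $i\in\{2,3\}$. Here $\varphi$ determines the regular subalgebra $\so_8(\C)\oplus\so_8(\C)$, which reduces the question to {\rm(C)}.
\end{itemize}
\end{enumerate}
\end{theorem}

Conjugacy of the restrictions to $\ft$ is conjugacy under a real Weyl group, see Lemma~\ref{weyl}. A regular subalgebra is its own hull, so the setting of \cite{dfg} is the case in which $\fs\to\fr$ is an isomorphism. Both cases in (E2) are true exceptions, even for conjugacy of subalgebras under the full automorphism group, see Example~\ref{exE8}.

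\begin{theorem}\label{algthm}
Let $\fs$ and $\g$ be as above, with real algebraic structure constants. There is an algorithm which decides $G_0$-conjugacy of graded embeddings $\fs\to\g$, and which lists, up to $G_0$-conjugacy, the $\Z$-graded subalgebras of $\g$ isomorphic to $\fs$. Apart from fixed tables for the exceptional algebras, it uses only computations in Weyl groups, and linear algebra over $\Z$ and over the algebraic numbers (including eigenvalues). With trivial gradings, it lists all semisimple subalgebras of $\g$ up to $\Int(\g)$-conjugacy.
\end{theorem}

Mere decidability of conjugacy follows from quantifier elimination. The point of Theorem~\ref{algthm} is that no general polynomial systems, and no component groups of non-regular subalgebras in exceptional groups, have to be computed. We have not implemented the algorithm.

In Section~\ref{sechull} we construct hulls. The construction combines Dynkin's notion of an integral subalgebra \cite{dyn} with Vinberg's carrier algebras \cite{vin}, in the real version of \cite{dfg}. Section~\ref{secrigid} contains general reductions, and Section~\ref{secclass} treats the classical algebras by classical methods. The main work is in Sections~\ref{secdist} and~\ref{secexc}, which deal with the exceptional algebras; the published tables we rely on are collected in Section~\ref{secfacts}. The algorithm is described in Section~\ref{secalg}, and Section~\ref{secex} gives examples.

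\subsection{Notation}
A superscript $c$ denotes complexification, and $\fz_\fb(\fa)$ is the centraliser of $\fa$ in $\fb$. We identify a linear map with its complexification. The identity component of $\Aut(\fb)$ is $\Int(\fb)$. Let $G^c=\Int(\g^c)$, and let $G_0^c$ be its connected subgroup with Lie algebra $\g_0^c$. Throughout, $G_0$ is one of the groups
\[G_0^c(\R)=\{g\in G_0^c\mid g(\g)=\g\}\quad\text{and}\quad G_0^c\cap\Int(\g).\]
The first is the group of \cite[\S6.1]{dfg}, and the second is $\Int(\g)$ if the grading is trivial. In general both can be disconnected; we do not treat their identity component. The \myem{defining element} of a $\Z$-graded semisimple Lie algebra acts as the scalar $k$ in degree $k$. Isomorphisms and conjugations of $\Z$-graded subalgebras are required to preserve degrees. For the structure theory of real semisimple Lie algebras we refer to \cite{knapp,onish}.

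\section{Regular hulls}\label{sechull}

\noindent Let $\fs\leq\g$ be a $\Z$-graded semisimple subalgebra with defining element $d$. The algebra $\fz_{\g_0}(\fs)$ is reductive in $\g$, and its maximally noncompact Cartan subalgebras are conjugate under the corresponding connected group, see \cite[Lemmas 15 and 23]{dfg}. The \myem{integral part} of an $\fs$-module is the largest submodule whose weights lie in the root lattice.

\begin{definition}\label{defhull}
Let $\fc$ be a maximally noncompact Cartan subalgebra of $\fz_{\g_0}(\fs)$, and let
\[\fl=\bigoplus\nolimits_{k\in\Z}\{x\in\g_{k\bmod m}\mid [d,x]=kx\}.\]
Let $\hat\fr$ be the integral part of the $\fs$-module $\fz_\fl(\fc)$. Then $\fr(\fs,\fc)=[\hat\fr,\hat\fr]$ is a \myem{hull} of $\fs$. A hull of a graded embedding is a hull of its image.
\end{definition}

\begin{lemma}\label{hull}
\begin{enumerate}
\item A hull of $\fs$ is a regular $\Z$-graded semisimple subalgebra with defining element $d$, and $\fs$ is distinguished in it.
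\item Any two hulls of $\fs$ are conjugate under the centraliser of $\fs$ in $G_0$.
\item Let $\fr\geq\fs$ be a $\Z$-graded semisimple subalgebra, and let $\fc'$ be a maximally noncompact Cartan subalgebra of $\fz_{\g_0}(\fr)$. Then $\fr$ is a hull of $\fs$ if and only if $\fc'$ is a maximally noncompact Cartan subalgebra of $\fz_{\g_0}(\fs)$ and $\fr=\fr(\fs,\fc')$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) If $m<\infty$, let $\omega$ act on $\g_k^c$ as $e^{2\pi\imath k/m}$; then $\fl^c$ is the fixed algebra of $\omega\exp(-2\pi\imath\ad d/m)$. If $m=\infty$, then $\fl$ is the centraliser of the difference of the two defining elements. The integral part of a module is the fixed space of the centre of the simply connected group of $\fs^c$. Thus $\hat\fr^c$ is the fixed algebra of a family of commuting semisimple automorphisms of $\g^c$, so it is reductive. It contains $\fs$, and the centraliser of $\fs$ in $\hat\fr$ is the centraliser of $\fc$ in $\fz_{\g_0}(\fs)$, which is $\fc$. Hence $\hat\fr=\fr(\fs,\fc)\oplus\fc$, and $\fs$ is distinguished in $\fr(\fs,\fc)$. The grading is inherited from $\fl$.

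Let $\ft_0$ be a Cartan subalgebra of $\fs$ containing $d$. Then $\ft_0+\fc$ lies in a Cartan subalgebra $\h_0$ of $\g_0$. We have $\h_0\leq\fz_\fl(\fc)$, and $\h_0$ has $\ft_0$-weight zero. So $\h_0\leq\hat\fr$, and $\h_0$ normalises $\fr(\fs,\fc)$.

b) This follows from the conjugacy of the possible $\fc$.

c) Let $\fr=\fr(\fs,\fc)$. Then $\fc\leq\fz_{\g_0}(\fr)\leq\fz_{\g_0}(\fs)$, so $\fc$ is a maximally noncompact Cartan subalgebra of $\fz_{\g_0}(\fr)$. Hence an element of $G_0$ centralising $\fr$ maps $\fc$ to $\fc'$. The converse is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}a)]
Suppose $g\varphi=\varphi'$. Then $g(\fr)$ is a hull of $\varphi'$, and by Lemma~\ref{hull}b) we can change $g$ so that $g(\fr)=\fr'$. Conversely, suppose $g(\fr)=\fr'$ and $ag\varphi=\varphi'$ with $a\in\Int(\fr')$. Lift $a$ to the connected subgroup of $\Int(\g)$ with Lie algebra $\fr'$. Both $g\varphi$ and $\varphi'$ map the defining element of $\fs$ to the defining element $d'$ of $\fr'$, so $a$ fixes $d'$. The centraliser of $d'$ in the connected subgroup of $G^c$ with Lie algebra $(\fr')^c$ is connected, and its Lie algebra lies in $\g_0^c$. Hence $a\in G_0^c\cap\Int(\g)\leq G_0$. Finally, the stabiliser of $\fr'$ in $G_0$ has finitely many components, and its identity component acts on $\fr'$ through $\Int(\fr')$.
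\end{proof}

\begin{remark}
If $\fs$ is regular, then $\ft_0+\fc$ is a Cartan subalgebra of $\g_0$. So $\fs$ and its hull have the same rank and the same root lattice, and they coincide by \cite[VI, \S1, Prop.~23]{bou}. If $\fs$ is spanned by a homogeneous $\SL_2$-triple, then its hull is the carrier algebra of \cite[Def.~31]{dfg}.
\end{remark}

\section{Rigid homomorphisms}\label{secrigid}

\noindent Gradings play no role in Sections~\ref{secrigid}--\ref{secexc}. Let $\varphi\colon\fs\to\g$ be a homomorphism of real semisimple Lie algebras. Let $\vartheta$ be a Cartan involution of $\fs$, and let $\ft$ be a $\vartheta$-stable maximally compact Cartan subalgebra. We fix a $\vartheta$-stable set of positive roots, see \cite[\S VI.8]{knapp}.

Choose representatives $\h_1,\dots,\h_n$ of the $\Int(\g)$-classes of Cartan subalgebras of $\g$. After a conjugation, some $\h_i$ is a maximally noncompact Cartan subalgebra of $\fz_\g(\varphi(\ft))$; we then call $\varphi$ \myem{$\h_i$-standard}. The next lemma repeats the argument of \cite[Prop.~24]{dfg}.

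\begin{lemma}\label{weyl}
Let $\varphi$ be $\h_i$-standard and let $\varphi'$ be $\h_j$-standard. Then $\varphi|_\ft$ and $\varphi'|_\ft$ are $\Int(\g)$-conjugate if and only if $i=j$ and they are conjugate under the real Weyl group $N_{\Int(\g)}(\h_i)/Z_{\Int(\g)}(\h_i)$.
\end{lemma}

\begin{proof}
If $g\varphi|_\ft=\varphi'|_\ft$, then $g(\h_i)$ and $\h_j$ are maximally noncompact Cartan subalgebras of $\fz_\g(\varphi'(\ft))$. So we can change $g$ to achieve $g(\h_i)=\h_j$. The converse is clear.
\end{proof}

\begin{definition}
Let $\Int(\g)\leq A\leq\Aut(\g)$. We say that $\varphi$ is \myem{$A$-rigid} if every homomorphism $\varphi'\colon\fs\to\g$ with $\varphi'|_\ft=\varphi|_\ft$ is $A$-conjugate to $\varphi$. It is \myem{rigid} if it is $\Int(\g)$-rigid.
\end{definition}

Such a $\varphi'$ has the same kernel as $\varphi$, and the same character on $\g$. So it is distinguished if $\varphi$ is. A homomorphism is rigid, or distinguished, if and only if its projections to the simple ideals of $\g$ are.

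By the Karpelevich--Mostow theorem \cite[\S6]{onish}, there is a Cartan involution $\theta$ of $\g$ with $\theta\varphi=\varphi\vartheta$. Let $\g=\fk\oplus\fp$ be the Cartan decomposition, and let $K=\Int(\g)^\theta$; this is the connected group with Lie algebra $\fk$. Let $\fv\leq\fs^c$ and $\fu\leq\g^c$ be the compact forms defined by $\vartheta$ and $\theta$, and put
\[\F=\{\text{homomorphisms }\psi\colon\fv\to\fu\mid\theta\psi=\psi\vartheta,\ \psi|_{\ft^c}=\varphi|_{\ft^c}\}.\]
The following polar decomposition argument is standard, cf.\ \cite{at}.

\begin{lemma}\label{compact}
\begin{enumerate}
\item The homomorphism $\varphi$ is $A$-rigid if and only if all elements of $\F$ are $A^\theta$-conjugate.
\item If two elements of $\F$ are conjugate under the complexification of a closed subgroup $C\leq\Aut(\fu)$, then they are $C$-conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The elements of $\F$ map $\fs$ to $\g$. Let $\varphi'|_\ft=\varphi|_\ft$, and choose a Cartan involution $\theta'$ with $\theta'\varphi'=\varphi'\vartheta$. Then $p=\theta\theta'$ is diagonalisable with positive eigenvalues, and fixes $\varphi(\ft)$ pointwise. The same holds for $p^{1/2}\in\Int(\g)$, and $p^{1/2}\theta'p^{-1/2}=\theta$. Thus $p^{1/2}\varphi'\in\F$.

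Now let $g\psi=\psi'$ with $\psi,\psi'\in\F$ and $g\in A$. Write $g=k\exp X$ with $k\in A^\theta$ and $X\in\ad\fp$. Since $\theta g\theta=k\exp(-X)$ also maps $\psi$ to $\psi'$, the element $\exp 2X$ fixes $\psi$. Hence so does $\exp X$, and $k\psi=\psi'$.

b) Argue in the same way, using the conjugation of $\g^c$ with respect to $\fu$ in place of $\theta$.
\end{proof}

\begin{lemma}\label{reduce}
To prove that $\varphi$ is rigid, or $\Aut(\g)$-rigid, we may make the following replacements.
\begin{enumerate}
\item If $\g$ is complex, we may replace $\varphi$ by the induced homomorphism from $\fv$ to a compact real form of $\g$.
\item If $\varphi$ is integral, we may pass to another real form of $\varphi\colon\fs^c\to\g^c$, in which the simple ideals of $\fs$ having a compact Cartan subalgebra become compact, and the other simple ideals are unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
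a) Here $\fu$ is the sum of two copies of $\fk$, interchanged by $\theta$. Project to one copy and use Lemma~\ref{compact}a).

b) Let $x$ be the automorphism of $\fs$ which equals $\vartheta$ on the ideals in question and is trivial on the others. It lies in $\exp(\ad\ft^\vartheta)$. Since $\varphi$ is integral, it integrates to the adjoint groups, so $x$ has an image $y$ in the torus $T=\exp(\ad\varphi(\ft^\vartheta))$, with $y^2=1$. Replacing $(\vartheta,\theta)$ by $(\vartheta x,\theta y)$ does not change $\F$. An automorphism which maps one element of $\F$ to another centralises $T$. The centralisers of $T$ in $\Aut(\fu)^\theta$ and $\Aut(\fu)^{\theta y}$ coincide. So do the centralisers in their identity components, because these are connected and have the same Lie algebra. Now apply Lemma~\ref{compact}a).
\end{proof}

The next proof is the open orbit argument of Malcev and Kostant--Rallis \cite{kr}.

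\begin{lemma}\label{a1}
Let $\fs=\fa\oplus\fs_1$, where $\fa$ is $\su(2)$ or $\SL_2(\R)$. If $\varphi'|_\ft=\varphi|_\ft$, then an $\Int(\g)$-conjugate of $\varphi'$ agrees with $\varphi$ on $\fa+\ft$.
\end{lemma}

\begin{proof}
Replacing $\g$ by the derived algebra of $\fz_\g(\varphi(\ft\cap\fs_1))$, we may assume $\fs=\fa$. Let $(h,e,f)$ be an $\SL_2$-triple in $\fa^c$ with $h\in\ft^c$, so that $\vartheta e=\epsilon e$ with $\epsilon=\pm1$. Put $V=\{x\in\g^c\mid[\varphi(h),x]=2x,\ \theta x=\epsilon x\}$. For $\psi\in\F$, the representation theory of $\SL_2$ gives $[\fz_{\fk^c}(\varphi(h)),\psi(e)]=V$. So $\psi(e)$ lies in the unique open orbit on $V$ of the centraliser of $\varphi(h)$ in $K^c$. Since $\psi(h)$ and $\psi(e)$ determine $\psi(f)$, all elements of $\F$ are $K^c$-conjugate, and Lemma~\ref{compact} applies.
\end{proof}

\section{Classical Lie algebras}\label{secclass}

\noindent Let $V$ be a vector space over $D\in\{\R,\C,\mathbb H\}$. Let $\hat G$ be $\GL(V)$, or the full isometry group of a nondegenerate symmetric, alternating, Hermitian, or skew-Hermitian form on $V$. Let $\g$ be the derived algebra of its Lie algebra; every real simple Lie algebra of classical type arises in this way. The group $\hat G$ is connected unless it is $\GL_n(\R)$, $\Or_n(\C)$, or $\Or(p,q)$. In the first two cases let $\delta(u)$ be the sign of $\det u$. In the third let $\delta(u)\in\{\pm1\}^2$ consist of the signs of the determinants of the diagonal $p\times p$ and $q\times q$ blocks of $u$. The kernel of $\delta$ is the identity component of $\hat G$.

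Write $V=\bigoplus V_i$ as a sum of irreducible $\varphi(\fs)$-modules or, in the presence of a form, as an orthogonal sum of orthogonally indecomposable ones. Let $\varepsilon_i$ act as $-1$ on $V_i$ and as $1$ on the other summands. The following result is in the tradition of \cite{malcev,karp}; for signatures on weight spaces see also \cite{kvx}.

\begin{proposition}\label{classical}
Let $\varphi,\varphi'\colon\fs\to\g$ agree on $\ft$.
\begin{enumerate}
\item There is $u\in\hat G$ with $\varphi'=u\varphi u^{-1}$.
\item If $\hat G$ is connected, then $\varphi$ is rigid. Otherwise, $\varphi$ and $\varphi'$ are $\Int(\g)$-conjugate if and only if $\delta(u)$ lies in the group generated by the $\delta(\varepsilon_i)$. In particular, $\varphi$ is rigid if $\hat G$ is $\GL_n(\R)$ or $\Or_n(\C)$ with $n$ odd.
\item Let $\hat G$ be $\GL_n(\R)$ or $\Or(p,q)$. If $\ft$ is compact and each $V_i$ has a zero weight space of dimension at most $1$, then $\varphi$ is rigid.
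\end{enumerate}
\end{proposition}

\begin{proof}
a) The two module structures on $V$ have the same character, so they are isomorphic. It remains to show that two invariant forms on one $\fs$-module $V$ which are isometric over $\ft$ are isometric over $\fs$.

First let $D=\C$, and let the forms be Hermitian. The weight space $V_\mu$ pairs only with $V_{\vartheta\mu}$. For $\vartheta\mu=\mu$, the signature $\sig V_\mu\in\Z$ is the same for both forms. Write $V=\bigoplus V(\lambda)\otimes M_\lambda$, where $V(\lambda)$ has highest weight $\lambda$. The summand for $\lambda$ pairs with that for $\vartheta\lambda$, so those with $\lambda\neq\vartheta\lambda$ form hyperbolic pairs. If $\lambda=\vartheta\lambda$, then $V(\lambda)$ has an invariant Hermitian form which is positive on its highest weight space. The form on $V(\lambda)\otimes M_\lambda$ is its product with a form on $M_\lambda$. For dominant $\mu=\vartheta\mu$ we obtain
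\[\sig V_\mu=\sig M_\mu+\sum\nolimits_{\lambda>\mu,\ \lambda=\vartheta\lambda}\sig V(\lambda)_\mu\cdot\sig M_\lambda.\]
By descending induction, both forms give the same $\sig M_\lambda$. So they are isometric over $\fs$.

In general, let $E$ be the algebra of $D$-linear $\fs$-endomorphisms of $V$, with the adjoint involution $*$ of the first form. The second form is given by an invertible $a=a^*\in E$, and we need $b\in E$ with $a=b^*b$. By the classification of forms over $\R$, $\C$, and $\mathbb H$, the only obstructions are signatures in the $*$-simple summands of $E$. There are none for complex bilinear forms. If $D$ is $\R$ or $\mathbb H$, then these signatures are still detected in $E\otimes_\R\C$, with $*$ extended conjugate-linearly. But $\End_D(V)\otimes_\R\C=\End_\C(W)$ for a complex $\fs$-module $W$, and the extended involution belongs to an invariant Hermitian form on $W$. So the previous case applies.

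b) The identity component of $\hat G$ maps onto $\Int(\g)$. Hence the condition for conjugacy is $\delta(u)\in\delta(Z)$, where $Z$ is the centraliser of $\varphi(\fs)$. The group $Z$ is a product of general linear or isometry groups of multiplicity spaces, and each of its components contains a product of some $\varepsilon_i$. For odd $n$ use $\delta(-1)=-1$.

c) The element $u$ centralises $\varphi(\ft)$. This centraliser is a product of complex general linear or unitary groups with $\GL(V_0)$ or $\Or(V_0)$, where $V_0$ is the zero weight space. By assumption, products of the $\varepsilon_i$ meet all its components.
\end{proof}

\section{Distinguished subalgebras of exceptional Lie algebras}\label{secdist}

\noindent In this section all Lie algebras are complex, and we drop the superscript $c$. Let $\g$ be simple of exceptional type, with adjoint group $G$. Irreducible modules are denoted by their dimensions, and ``index'' means Dynkin index.

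\subsection{Known results}\label{secfacts}
We use the list of maximal subalgebras of $\g$ and the corresponding decompositions of $\g$, see \cite{dyn,ls}; these are recalled where needed. We also use the following facts on normalisers, see \cite{ls,min}.
\begin{itemize}
\item[(F1)] The centraliser of $\fx_3$ in $\Aut(\so_8)$ is generated by an outer automorphism of order $3$. The outer automorphisms of $\fx_3$ are induced by elements of $\Or_8$ of determinant $-1$.
\item[(F2)] For the regular subalgebra $\so_8$ of $F_4$, and for $\so_8\leq\SL_8$ in $E_7$, the normaliser in $G$ maps onto $\Aut(\so_8)$. The kernel is a Klein four-group $H_0$, on which $\Aut(\so_8)/\Int(\so_8)=\mathrm{Sym}_3$ acts faithfully. The quotient $\g/\so_8$ is the sum of three modules of dimension $8$, respectively $35$, permuted by triality. The normaliser of $2D_4$ in $E_8$ induces triality on both ideals simultaneously.
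\item[(F3)] The outer automorphisms of the maximal subalgebras $A_2$ of $E_6$ and $E_7$ are induced by $G$. For these subalgebras, and for the maximal $G_2$ in $E_6$, the module $\g$ is $8+35+35^*$, $8+125$, and $14+64$, respectively.
\end{itemize}
Integral subalgebras $\fa\cong\SL_2$ correspond to even nilpotent orbits. The next two facts are read off from the tables of these orbits in \cite[\S13.1]{carter}, \cite{alek}, and \cite{dyn}. Put $\fm=\fz_\g(\fa)$.
\begin{itemize}
\item[(F4)] If $\fm$ is semisimple, then either its simple ideals have types among $A_1$, $A_2$, $A_4$, $C_3$, $G_2$, $F_4$, or $\fm=B_3$, or $(\g,\fm)$ is $(E_7,A_5)$, $(E_8,E_6)$, or $(E_8,D_4)$. In these three cases $\fm$ is an ideal of the regular subalgebra $A_2+A_5$, $A_2+E_6$, or $2D_4$. In the last two, $Z_G(\fa)$ maps onto $\Aut(\fm)$, and the kernel is the centre of the simply connected group of $\fm$.
\item[(F5)] Table~\ref{tab} lists the nonzero even orbits which meet the Levi subalgebra given by the zero nodes of their own weighted Dynkin diagram. (One compares these nodes with the Bala--Carter label.) All simple ideals of $\fm$ in the table have index $1$, except for the label $A_4+A_2$, where the indices are $1$ and $15$.
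\end{itemize}

\begin{table}[ht]
\caption{The even orbits in (F5)}\label{tab}
\small
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|}
\hline
$\g$&$E_6$&$E_7$&$E_8$&$E_8$&$E_8$&$E_8$&$E_8$&$E_8$&$E_8$\\\hline
label&$A_2$&$A_2$&$A_2$&$2A_2$&$D_4(a_1)$&$A_4$&$A_4+A_2$&$D_4$&$D_5$\\
index of $\fa$&4&4&4&8&12&20&24&28&60\\
$\fm$&$2A_2$&$A_5$&$E_6$&$2G_2$&$D_4$&$A_4$&$2A_1$&$F_4$&$B_3$\\\hline
\end{tabular}
\end{table}

\subsection{Subalgebras without ideals of type $A_1$}
Call a semisimple Lie algebra \myem{large} if it has no ideal of type $A_1$. The following list could also be extracted from the tables of Thomas \cite{thomas}; we give a direct proof.

\begin{lemma}\label{large}
Up to $\Aut(\g)$, a proper large distinguished subalgebra $\fs\leq\g$ is one of the following:
\begin{itemize}
\item[\rm(i)] a maximal subalgebra $A_2$, $G_2$, $C_4$, $F_4$, or $A_2+G_2$ in $E_6$; $A_2$ or $G_2+C_3$ in $E_7$; $B_2$ or $G_2+F_4$ in $E_8$;
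\item[\rm(ii)] $\fx_3\leq\so_8$ in $F_4$ or $E_7$, with $\so_8$ as in {\rm(F2)}, or $G_2+\fx_3\leq G_2+F_4$ in $E_8$;
\item[\rm(iii)] $\so_8\leq\SL_8$ in $E_7$;
\item[\rm(iv)] $\so_5+\so_5\leq2A_4$ in $E_8$, or a subalgebra $B_4$ or $B_2$ of $D_8\leq E_8$, with at most one class of each type;
\item[\rm(v)] $\fx_3+\fx_3\leq 2D_4$ in $E_8$.
\end{itemize}
Whenever a subalgebra in {\rm(iv)} lies in $\so_{16}$, it acts on $\C^{16}$ as $4\otimes4$, as $16$, or as $10+5+1$, respectively.
\end{lemma}

\begin{proof}
As $\fs$ has zero centraliser, it lies in no proper parabolic subalgebra. So it lies in a semisimple maximal subalgebra. Its projections to the simple ideals of the latter are large and distinguished; in particular, none of these ideals has type $A_1$.

A distinguished subalgebra of $\SL(V)$ is irreducible on $V$. For a distinguished subalgebra of $\so(V)$ or $\mathfrak{sp}(V)$, the module $V$ is a sum of pairwise non-isomorphic irreducible modules, all orthogonal or all symplectic. Moreover, all weights of $V$ are then congruent modulo the root lattice, since $\Lambda^2V$ or $S^2V$ is integral. It follows that $A_2$, $B_2$, $C_3$, and $C_4$ have no proper large distinguished subalgebras. Neither has $G_2$, because its subalgebra $A_2$ is not integral.

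\emph{Type $F_4$.} The relevant maximal subalgebras are $B_4$ and $2A_2$; neither is integral. The weights of the natural module of $B_4$ are roots, so this module is integral for $\fs\leq B_4$. The only possibility for a proper subalgebra is $8+1$, that is, $\fs=\fx_3$. In $2A_2$, exactly one of the two classes of diagonal subalgebras is integral on the summand $3\otimes6$ of $\g$. By (F1) and (F2), the distinguished subalgebra $\fx_3$ is centralised by an element of order $3$. So it lies in $2A_2$, and represents this class.

\emph{Type $E_6$.} Besides those in (i), we must consider $3A_2$. Integrality on $3\otimes3\otimes3$ forces $\fs$ to be a diagonal $A_2$ with an invariant in that module, which is impossible. The subalgebra $\fx_3\leq F_4$ lies in a Levi subalgebra $D_4$ of $E_6$, so it is not distinguished. Only (i) remains.

\emph{Type $E_7$.} We must consider $A_7$ and $A_2+A_5$. The large irreducible subalgebras of $\SL_8$ are $A_7$, $C_4$, $B_3$, $\so_8$, and $\fx_3$. On $\g/\SL_8=\Lambda^4\C^8$, the first is not integral and the next two have invariants. In $A_2+A_5$, integrality on $\C^3\otimes\Lambda^2\C^6$ forces $\fs$ to be a diagonal $A_2$ acting irreducibly on $\C^6$, and selects one of the two classes of these. As in type $F_4$, this is the class of $\fx_3$.

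\emph{Type $E_8$.} First let $\fs\leq D_8=\so(V)$; here $\g/D_8$ is a half-spin module. The integral irreducible orthogonal modules of dimension at most $16$ for large algebras are
\[1;\quad 8\ (A_2);\quad 10,14\ (B_2);\quad 7,14\ (G_2);\quad 15\ (A_3);\quad 14\ (C_3);\quad 2n+1\ (B_n,\ 2\leq n\leq7).\]
The others are $2n$ for $D_n$ with $3\leq n\leq8$, the spin modules of $B_3$ and $B_4$, and $4\otimes4$ for $2B_2$.

If $V$ is not integral, then the congruence condition makes it irreducible. As $D_8$ is not integral in $\g$, we get $B_4$ or $2B_2$. Each gives at most two $\mathrm{SO}_{16}$-classes, related by interchanging the half-spin modules. Since $V$ occurs in the product of the half-spin modules, at most one class is integral in $\g$.

If $V$ is integral, then its decomposition is one of
\[15+1,\quad 11+5,\quad 10+5+1,\quad 9+7,\quad 8+8,\quad 8+7+1,\quad 5+5+5+1.\]
Suppose a simple ideal acts through a single summand, which is the natural module of $B_n$ or the adjoint module of $B_2$ or $A_3$. Then half the sum of the positive weights of that summand is not in the root lattice, so the half-spin modules are not integral. This leaves $B_2$ on $10+5+1$, $A_2+G_2$ on $8+7+1$, and $2A_2$ on $8+8$. Each is normalised by an element of determinant $-1$, so each forms a single class.

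The remaining maximal subalgebras are $B_2$, $A_8$, $2A_4$, $A_2+E_6$, and $G_2+F_4$. In $A_8$ the candidates are $\so_9$ and a single class of $2A_2$, acting as $3\otimes3$. In $2A_4$, integrality on $5\otimes10$ excludes ideals of type $A_4$, so $\fs\leq\so_5+\so_5$. Both $\so_9$ and $\so_5+\so_5$ are fixed by a Chevalley involution, so they lie in $D_8$. In $A_2+E_6$, integrality on $3\otimes27$ requires an ideal $A_2$ which is not integral on $27$. By the case of $E_6$, the projection to $E_6$ is then $A_2+G_2$. This $G_2$ has centraliser $F_4$, so $\fs\leq G_2+F_4$. The only proper candidate in $G_2+F_4$ is $G_2+\fx_3$. It is centralised by an involution, so it lies in $D_8$.

The decompositions of $\g$ show that $\so_5+\so_5$, $G_2+\fx_3$, and $\fx_3+\fx_3$ are distinguished; so they represent the classes found in $D_8$. Finally, $\fx_3+\fx_3$ is centralised by an element of order $3$, by (F1) and (F2). It does not lie in $A_2+E_6$, so it is the subalgebra $2A_2$ of $A_8$.
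\end{proof}

\subsection{Ideals interchanged by an involution}

\begin{lemma}\label{noswap}
An involution of $E_8$ which stabilises a regular subalgebra $4A_2$ or $2A_4$ stabilises one of its simple ideals.
\end{lemma}

\begin{proof}
The connected subgroup of type $4A_2$ has centre $\Z_3^2$, and the four subgroups of order $3$ are the centres of the four factors. An involution has an eigenvector in $\Z_3^2$. The subgroup of type $2A_4$ is $(\mathrm{SL}_5\times\mathrm{SL}_5)/\{(z,z^2)\mid z^5=1\}$. An involution interchanging the factors would lift to $(x,y)\mapsto(\beta^{-1}y,\beta x)$ with $\beta\in\Aut(\mathrm{SL}_5)$. As $\beta$ fixes or inverts the centre, this map does not preserve the kernel.
\end{proof}

\begin{lemma}\label{swap}
Let $\fs\leq\g$ be distinguished and not large. If an involution $\theta$ of $\g$ stabilises $\fs$, but none of its ideals of type $A_1$, then $\g=E_8$ and $\fs$ is conjugate to $\fx_2+\fx_2\leq2D_4$.
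\end{lemma}

\begin{proof}
Write $\fs=\fa\oplus\fa'\oplus\fs_2$ with $\fa\cong\SL_2$ and $\fa'=\theta(\fa)$. The ideals $\fa$ and $\fa'$ have the same weighted Dynkin diagram, and $\fa$ centralises the neutral element of $\fa'$. So $\fa$ occurs in Table~\ref{tab}, and $\fa'\leq\fm$ has the same index as $\fa$. Moreover, $\fm_2=\fz_\fm(\fa')$ is semisimple or zero, and $\fs_2$ is distinguished in it. We go through the labels.

\emph{Labels $A_4+A_2$ and $D_5$.} Here subalgebras $\SL_2$ of $\fm$ have index at most $16$ and $28$, respectively, which is too small.

\emph{Label $A_2$.} The index forces $\fa'$ to be principal in a regular $A_2\leq\fm$. So $\fm_2$ is $A_2$, $\mathfrak{gl}_3$, or $2A_2$, for $\g$ of type $E_6$, $E_7$, or $E_8$. This excludes $E_7$. In the other cases $\fs$ lies in $3A_2$ or $4A_2$, and integrality on the summands $3\otimes3\otimes3$ shows that $\fs_2$ has no ideal of type $A_2$. The number of ideals of type $A_1$ is even. Hence $\g=E_8$, and $\fs$ is the sum of principal subalgebras of the ideals of $4A_2$. Each $A_2$ is the centraliser of three ideals of $\fs$. So $\theta$ permutes the four $A_2$ without fixed points, contrary to Lemma~\ref{noswap}.

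\emph{Label $2A_2$.} The indices in $G_2$ are $1,3,4,28$, so $\fa'$ projects to the subregular $\SL_2$ in each ideal of $\fm$. Thus $\fs_2=0$, and $\fs$ is unique up to conjugacy: it lies in $4A_2$, with $\fa$ projecting to two ideals and $\fa'$ to the other two. The group $G_2\times G_2$ has index $2$ in $Z_G(\fa)$, and the centraliser of $\fa'$ in it is $\mathrm{Sym}_3\times\mathrm{Sym}_3$, see \cite[\S13.1]{carter}. So $Z_G(\fs)$ has a unique subgroup of order $9$, which must be the centre of the group of type $4A_2$. Therefore $\theta$ stabilises $4A_2$, and we contradict Lemma~\ref{noswap} again.

\emph{Label $A_4$.} Here $\fa'$ is principal in $\fm$. The centralisers of $\fa$ and $\fa'$ are the ideals of $2A_4$, and $\theta$ interchanges them. This is impossible.

\emph{Label $D_4$.} The subalgebra of index $28$ in $F_4$ has label $B_3$ and centraliser $A_1$. So $\fs_2$ is a $\theta$-stable ideal of type $A_1$, a contradiction.

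\emph{Label $D_4(a_1)$.} The subalgebra of index $12$ in $D_4$ is $\fx_2$, and $\fm_2=0$. This is the asserted case.
\end{proof}

\section{Rigidity in exceptional Lie algebras}\label{secexc}

\noindent We return to real Lie algebras and to the notation of Section~\ref{secrigid}.

\begin{theorem}\label{exc}
Let $\g$ be a real simple Lie algebra of exceptional type, and let $\varphi\colon\fs\to\g$ be distinguished. In case {\rm(E1)} of Theorem~\ref{main}, $\varphi$ is $\Aut(\g)$-rigid. If neither {\rm(E1)} nor {\rm(E2)} applies, then $\varphi$ is rigid.
\end{theorem}

\begin{proof}
We use induction on the rank of the type of $\g$. We may assume that $\varphi$ is an inclusion. By Lemma~\ref{reduce}, we may also assume that $\g^c$ is simple, and that every simple ideal of $\fs$ with a compact Cartan subalgebra is compact. By Lemma~\ref{swap}, outside (E2) either $\fs$ has an ideal $\su(2)$, or $\fs^c$ is large.

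We recall that an automorphism of a simply connected compact group has a connected fixed group. Hence $\Int(\fu)^\theta=K$, except possibly in type $E_7$, where the centre has even order. In types $E_7$ and $E_8$ we have $\theta\in K$, since $\g$ has a compact Cartan subalgebra.

\smallskip
\noindent\emph{Case 1: $\fs=\fa\oplus\fs_1$ with $\fa=\su(2)$.} Let $\varphi'|_\ft=\varphi|_\ft$. By Lemma~\ref{a1} we may assume $\varphi'|_\fa=\varphi|_\fa$, and that $\fs_1\neq0$. The algebra $\fm=\fz_\g(\fa)$ is semisimple and $\theta$-stable, and the restrictions $\varphi_1,\varphi_1'\colon\fs_1\to\fm$ are distinguished. It suffices to show that they are conjugate under the centraliser of $\fa$ in $\Int(\g)$. We go through (F4). Projections to ideals of type $A_1$, $A_2$, $A_4$, $C_3$ are rigid by Proposition~\ref{classical}b), where we view $\SL_2(\R)$ as $\su(1,1)$. Those to $G_2$ and $F_4$ are rigid by induction. Four possibilities remain.

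\emph{Type $B_3$.} Here $\fm=\so(V)$ with $\dim V=7$. As in the proof of Lemma~\ref{large}, the module $V^c$ is integral and multiplicity free, so it is $7$ or $3+3+1$. Proposition~\ref{classical}c) applies unless $\fs_1=\SL_2(\C)$. In that case $V$ is the sum of a module of signature $(3,3)$ and a line. The $\delta(\varepsilon_i)$ then generate $\{\pm1\}^2$, so $\varphi_1$ is rigid.

\emph{Type $A_5$ in $E_7$.} Only $\fm=\SL_6(\R)$ needs attention. The module $\C^6$ is irreducible, and $\Lambda^2\C^6$ is integral since it occurs in $\g^c$. So $\fs_1^c$ is $A_1$, $2A_1$ (acting as $2\otimes3$), $C_3$, or $\so_6$, and there is no zero weight. Proposition~\ref{classical}c) applies unless $\fs_1$ is $\so(5,1)$ or $\so(3,3)$. Choose coordinates such that $\theta(x)=-x^{\mathsf T}$ on $\fm$. If $J$ is the matrix of the invariant form, then $\det J<0$ and $\theta\varphi_1=J\varphi_1J^{-1}$. By Proposition~\ref{classical}, $\varphi_1'$ is $\Int(\fm)$-conjugate to $\varphi_1$ or to $\theta\varphi_1$. As $\theta\in K$ centralises $\fa$, we are done.

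\emph{Type $E_6$ in $E_8$.} By induction, $\varphi_1'=\alpha\varphi_1$ with $\alpha\in\Aut(\fm)$. By (F4), $\alpha$ has three preimages in $Z_{G^c}(\fa)$. Complex conjugation fixes one of them, and this one lies in $\Aut(\g)=\Int(\g)$.

\emph{Type $D_4$ in $E_8$.} Write $\fm=\so(V)$ with $\dim V=8$. The module $V^c$ occurs in $\g^c$, so it is integral, and hence equal to $7+1$, $5+3$, or $8$. Proposition~\ref{classical}c) covers the first two cases. In the third, $\fs_1^c=\fx_3$. If $\fs_1=\SL_3(\R)$, then $\fm=\so(5,3)$, and $\theta$ acts through an element of $\Or(5,3)$ with $\delta=(1,-1)$. Since $\delta(-1)=(-1,-1)$, we see that $\varphi_1'$ is $\Int(\fm)$-conjugate to $\varphi_1$ or $\theta\varphi_1$, and we conclude as before.

If $\fs_1=\su(3)$, then $\fm=\so(8)\leq\fk$, so $\varphi'\in\F$. By (F4), $\theta$ lies in the centre of $\mathrm{Spin}_8$. Each element of this centre is fixed by a diagram automorphism of order $2$. So, for a suitable choice of $V$ among the three modules of dimension $8$, the group $Z_{G^c}(\fa)^\theta\leq K^c$ induces all conjugations by $\Or(V)$. Now apply Proposition~\ref{classical}a) and Lemma~\ref{compact}b).

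\smallskip
\noindent\emph{Case 2: $\fs^c$ is large.} Let $\psi\in\F$. If $\fs=\g$, then $\psi$ is a $\theta$-fixed element of the maximal torus of $\Int(\fu)$ defined by $\ft$. These fixed elements form a connected group, since $\theta$ permutes the simple roots, which are a basis of the character lattice. So $\psi\in K$. We may thus assume that $\fs^c$ is in (i)--(iv) of Lemma~\ref{large}.

We claim that $\psi=g\varphi$ for some $g\in\Aut(\g^c)$. The entries of Lemma~\ref{large} for a given $\g^c$ differ in type or index, so the images of $\psi$ and $\varphi$ are conjugate. It remains to extend the outer automorphisms of $\fs^c$ to $\g^c$. For (ii), (iii), and the maximal $A_2$, use (F1)--(F3). For $2B_2$, the interchange of the factors of $4\otimes4$ has determinant $1$. For $A_2+G_2\leq E_6$, use the involution with fixed algebra $F_4\geq A_1+G_2$; it acts on $A_2$, the centraliser of $G_2$, with fixed algebra $A_1$. This proves the claim.

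Put $U=\Aut(\fu)$ in case (E1), and $U=\Int(\fu)$ otherwise. We can choose $g\in U$. In view of Lemma~\ref{compact}b), this needs an argument only in type $E_6$. There, $C_4$ and $F_4$ are centralised by outer automorphisms. For $A_2+G_2$, the module $27=3\otimes7+6^*\otimes1$ is not self-dual; as $g$ centralises $\ft$, it must be inner.

Let $H$ be the centraliser of $\fv$ in $U$, a finite group. The element $\theta'=g^{-1}\theta g$ satisfies $\theta'\varphi=\varphi\vartheta$, so $\theta'\in H\theta$. If
\begin{equation}\tag{$*$}
\theta'=h\theta h^{-1}\quad\text{for some }h\in H,
\end{equation}
then $gh\in U^\theta$ maps $\varphi$ to $\psi$.

(i) A nontrivial element of $H$ would have fixed algebra $\fs^c$, by maximality. But the fixed algebra of an inner automorphism in $U$ has full rank, and that of an outer one in type $E_6$ has rank $4$. So $H=1$, and $(*)$ holds. This settles (E1), and all other cases with $U^\theta=K$. For $G_2+C_3$ in $E_7$ the algebra $\fs$ is compact, so $\theta\in H=1$ and $K=U$.

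(ii) In $F_4$ and $E_7$, the algebra $\so_8$ is the sum of $\fx_3$ and the irreducible submodules of dimension $10$, because $\so_8=8+10+10^*$ and $35=8+27$. So $H$ and $\theta$ normalise $\so_8$. The same holds in $E_8$, where $H$ and $\theta$ lie in the centraliser of $G_2$, the group of type $F_4$. By (F1) and (F2), $H\cong\mathrm{Alt}_4$. If $\fs$ is compact, then $\theta\in H$. Otherwise $\langle H,\theta\rangle\cong\mathrm{Sym}_4$, and $\theta,\theta'$ are transpositions. In both cases the involutions in $H\theta$ are $H$-conjugate, so $(*)$ holds.

(iii) Here $H=H_0$. If $\fs$ is compact, then $\theta,\theta'\in H$. The highest weights of the three modules $35$ have multiplicity $1$ in $\g^c$. Since $g$ centralises $\ft$, the elements $\theta$ and $\theta'$ act in the same way on these three weight spaces. Hence $\theta=\theta'$. Otherwise $\theta$ is outer on $\so_8$, and $\langle H,\theta\rangle$ is dihedral of order $8$. The two involutions in $H\theta$ are then $H$-conjugate. So $(*)$ holds.

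To finish (ii) and (iii) in type $E_7$, we show that $H^\theta$ meets every component of $U^\theta$. We may assume $\theta\neq1$. The group $K$ has index at most $2$ in $U^\theta$. It consists of those elements whose lifts to the simply connected group commute with a lift of $\theta$. The three involutions of $H_0$ are conjugate, with fixed algebra $A_7$, so their lifts have order $4$. Thus $H_0$ lifts to the quaternion group. If $\theta\in H_0$, then the other two involutions of $H_0$ lie in $U^\theta\setminus K$. Otherwise $\theta$ interchanges two generators $j,k$ of the quaternion group. It then maps $jk$ to $-jk$, so the image of $jk$ lies in $H^\theta\setminus K$.

(iv) The centralisers of the ideals of $\so_5+\so_5$ are the ideals of $2A_4$. By Lemma~\ref{noswap}, $\theta$ does not interchange them. So $\fs$ is compact in all three cases. If $\theta=1$, then $g\in K$. Otherwise $\fk=\so(16)$, because $\fs$ is large and distinguished in $\fk$. By Lemma~\ref{large}, the module $\R^{16}$ either has no zero weight or has a summand of odd dimension. By Proposition~\ref{classical}, $\varphi$ and $\psi$ are conjugate under $K$.
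\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}b)]
Proposition~\ref{classical} and Theorem~\ref{exc} give the criterion, and the statements in (C) and (E1). The automorphism in (E1) is unique because $H=1$ in (i) above.

For (E2), recall that $E_8/2D_4$ is a sum of three modules $8\otimes8$. The algebra $\fx_i$ has no invariants in $\so_8$ or in its three modules of dimension $8$. So the centraliser of each ideal $\fx_i$ is the opposite ideal of $2D_4$. The sum of the two centralisers therefore defines a regular subalgebra $\fw(\varphi)\leq\fb$ of type $2D_4$ containing $\varphi(\fs)$, and $\fw(g\varphi)=g(\fw(\varphi))$. Hence $\varphi$ and $\varphi'$ are conjugate if and only if some $g\in\Int(\fb)$ maps $\fw(\varphi)$ to $\fw(\varphi')$ in such a way that $g\varphi$ and $\varphi'$ are $\Int(\fw(\varphi'))$-conjugate. As in part a), finitely many $g$ suffice. The simple ideals of $\fw(\varphi')$ fall under (C).
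\end{proof}

\section{Listing semisimple $\Z$-graded subalgebras}\label{secalg}

\noindent In this section we prove Theorem~\ref{algthm}. We use the algorithms of \cite{dfg} for Cartan subalgebras and regular subalgebras, and those of \cite{dg} for isomorphisms of real forms.

\subsection{Deciding conjugacy}\label{secdecide}
We need the following standard routine, a variant of the computation of real Weyl groups in \cite[\S3]{dfg}, cf.\ \cite{bg}.
\begin{itemize}
\item[(T)] Given Cartan subalgebras $\h,\h'$ of $\g_0$, find an element in each component of $\{g\in G_0\mid g(\h)=\h'\}$.
\end{itemize}
Two Borel subalgebras of $\g_0^c$ share a Cartan subalgebra, and inside a Borel subalgebra one conjugates Cartan subalgebras by solving linear equations. So we can find a product of exponentials of nilpotent elements which maps $\h^c$ to $(\h')^c$. The elements of $G_0^c$ with this property form cosets $gT$ of $T=\exp(\ad\h^c)$, indexed by the Weyl group. The element $gt$ is real if and only if $t\bar t^{-1}=g^{-1}\bar g$. Decompose $T$ into real tori of the types $\R^*$, $S^1$, and $\C^*$; then this equation can be solved, and the components of its solution set found, factor by factor. A real element lies in $\Int(\g)$ if and only if it has a real lift to the simply connected complex group.

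Routine (T) yields the elements $g$ of Theorem~\ref{main}a). Indeed, the stabiliser of $\fr$ has Lie algebra $\fr_0\oplus\fz_{\g_0}(\fr)$. Fix maximally noncompact Cartan subalgebras of this algebra and of the one for $\fr'$. Each component in question contains an element which maps the first to the second. The same applies to $\fw(\varphi)$ in (E2). With trivial gradings, (T) also decides membership in $\Int(\fb)$. As in Lemma~\ref{weyl}, it decides conjugacy of restrictions to $\ft$, and of semisimple elements, and provides conjugating elements.

In case (C), we find the element $u$ of Proposition~\ref{classical} by decomposing $V$ and diagonalising forms. In case (E1), the adjoint module is multiplicity free by (F3). So $\alpha$ is known up to one scalar on each summand. The condition of being an automorphism gives binomial equations for these scalars, which are solved by linear algebra over $\Z$. Thus Theorem~\ref{main} is an effective conjugacy test.

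\subsection{Listing distinguished homomorphisms}\label{seclistdist}
Let $\fb$ be real simple. By Section~\ref{secdecide}, it suffices to produce a finite set which meets every $\Int(\fb)$-class of distinguished homomorphisms $\fs\to\fb$. For classical $\fb$, enumerate the $\fs$-modules of the right dimension, with all signatures on their multiplicity spaces, and conjugate by representatives of the components of $\hat G$.

For exceptional $\fb$ we use recursion on $\dim\fb$. The complex case reduces to the compact one. Running through the quotients of $\fs$, we need only consider embeddings. We take the union of the following three lists.
\begin{itemize}
\item[(1)] Suppose $\fs$ has an ideal $\fa$ equal to $\SL_2(\R)$ or $\su(2)$. Its embeddings correspond to nilpotent orbits in $\fb$, or in the complexified maximal compact subalgebra; the required Cayley triples are tabulated by \cite{dg}. For each of them, embed the other ideals into $\fz_\fb(\fa)$, provided this is semisimple or zero.
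\item[(2)] Embed $\fs$ into each proper semisimple subalgebra of maximal rank in $\fb$.
\item[(3)] Consider the embeddings of $\fs^c$ onto $\fb^c$ or onto a subalgebra in Lemma~\ref{large}(i). For all of them $\fb^c$ is multiplicity free, see \cite{ls}. So the real structures of $\fb^c$ extending that of $\fs^c$ are found from binomial equations. Identify the resulting real forms with $\fb$, where possible, in all ways modulo $\Int(\fb)$.
\end{itemize}
These lists are complete. By Lemmas~\ref{large} and~\ref{swap}, an embedding not covered by (1) or (3) has a nontrivial finite centraliser $H$ in $\Int(\fb^c)$. There is $1\neq z\in H$ with $\bar z=z^{\pm1}$: for any $1\neq y\in H$, take $y$ if $\bar y=y$, and $y\bar y^{-1}$ otherwise. The fixed algebra of $z$ is defined over $\R$, has maximal rank, and is semisimple because $\fs$ is distinguished. So the embedding is covered by (2).

\subsection{The algorithm}
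Let $d$ be the defining element of $\fs$. Let $B$ be its largest eigenvalue on the finitely many $\fs^c$-modules of dimension at most $\dim\g$.
\begin{itemize}
\item[(a)] List, up to $G_0$-conjugacy, the regular $\Z$-graded semisimple subalgebras $\fr\leq\g$ with degrees in $[-B,B]$. There are finitely many possible sets of weights and degrees; use \cite[Prop.~27]{dfg} and (T).
\item[(b)] For each $\fr$, list the $\Int(\fr)$-classes of distinguished embeddings $\varphi\colon\fs\to\fr$, using Section~\ref{seclistdist} for each simple ideal.
\item[(c)] Keep those for which $\varphi(d)$ is $\Int(\fr)$-conjugate to the defining element of $\fr$, and conjugate $\varphi$ so that it is graded. Then keep those which have hull $\fr$, using Lemma~\ref{hull}c).
\item[(d)] Remove $G_0$-conjugate copies by Section~\ref{secdecide}.
\end{itemize}
Every graded embedding has a hull conjugate to some $\fr$ in (a). By the proof of Theorem~\ref{main}a), graded embeddings into $\fr$ which are $\Int(\fr)$-conjugate are conjugate under the stabiliser of $\fr$ in $G_0$. So the choice in (c) is immaterial, and the output contains exactly one embedding from each $G_0$-class.

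To obtain subalgebras, identify $\varphi$ with $\varphi\beta$, where $\beta$ runs through representatives of the components of the group of graded automorphisms of $\fs$. These are found as in (T), allowing diagram automorphisms. With trivial gradings only finitely many $\fs$ have to be considered. This proves Theorem~\ref{algthm}.\qed

\section{Examples}\label{secex}

\begin{example}
The signs in (C) are needed. Let $\varphi$ be the inclusion of $\so(3,1)$ in $\SL_4(\R)$. Under $\ft$, the space $\R^4$ is the sum of two isotropic lines and a plane. Let $u$ act as $-1$ on one of the lines, and trivially on the other summands. Then $u\varphi u^{-1}$ agrees with $\varphi$ on $\ft$. As $\det u=-1$ and $\R^4$ is irreducible, the two embeddings are not conjugate under $\mathrm{SL}_4(\R)$.
\end{example}

\begin{example}\label{exE8}
We show that both cases in (E2) occur. Let $\g$ be the split form of $E_8$, so that $\g=\so(8,8)\oplus S^+$ with a real half-spin module $S^+$. Taking the real part of the quadratic form on $\C^8$ embeds the real Lie algebra $\fw=\so_8(\C)$ into $\so(8,8)$. Let $\fs$ be $\fx_2$ or $\fx_3$, viewed as a real subalgebra of $\fw$, with inclusion $\varphi\colon\fs\to\g$. The zero weight space of $\ft$ on $\R^{16}$ has signature $(2,2)$. Let $u$ be the reflection in one of its non-isotropic vectors, and put $\varphi'=u\varphi u^{-1}$. Then $\varphi$ and $\varphi'$ are distinguished and agree on $\ft$. We have $\fw(\varphi)=\fw$ and $\fw(\varphi')=u\fw u^{-1}$.

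Let $8_+$ and $8_-$ be the half-spin modules of $\so_8(\C)$. The complexified half-spin modules of $\so(8,8)$ restrict to $\fw$ as
\[8_+\otimes\overline{8_+}\ \oplus\ 8_-\otimes\overline{8_-}\qquad\text{and}\qquad 8_+\otimes\overline{8_-}\ \oplus\ 8_-\otimes\overline{8_+}.\]
Over $\R$, the first has two irreducible summands and the second is irreducible. The reflection $u$ interchanges the two half-spin modules, and $\so(8,8)/\fw$ is irreducible. Hence one of the real modules $\g/\fw(\varphi)$ and $\g/\fw(\varphi')$ has three irreducible summands, and the other has two. So the subalgebras $\varphi(\fs)$ and $\varphi'(\fs)$ are not conjugate under $\Aut(\g)$.

For $\fs=\fx_2$, the module $\C^{16}$ has an orthogonal summand of dimension $3$. So the complexifications of $\varphi$ and $\varphi'$ are conjugate under $\mathrm{SO}_{16}(\C)$. Thus $\g$ has two non-conjugate subalgebras $\SL_2(\C)$ which share a Cartan subalgebra and become conjugate over $\C$.
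\end{example}

\end{document}
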